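\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}

\title{A short proof that alternating string C-groups\\ occur in all admissible ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $n\geq 12$, the group $A_n$ is a string C-group of every rank $r$ with $3\leq r<\frac n2$. We give a short, computer-free proof of this theorem of Mixer and of Fernandes and Leemans. Every case with $r\geq 5$ comes from joining two elementary permutation groups at one point. Apart from one example of degree $12$, ranks $3$ and $4$ come from the same construction by rank reduction.
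\end{abstract}

\section{Introduction}

Which alternating groups are automorphism groups of regular polytopes of a given rank? The question is part of a problem of Hartley \cite[Problem 32]{problems}. For $n\geq 12$ the rank is at most $\lfloor\frac{n-1}{2}\rfloor$ by \cite{CFLM}, and Mixer \cite{Mixer} and Fernandes and Leemans \cite{FL} proved that every rank from $3$ to this bound occurs. Both proofs depend on the representations of highest rank from \cite{FLM2}, on earlier work in rank $3$, and on computer calculations. Both also need separate families in ranks $4$, $5$ and $6$, according to the residue of $n$ modulo $4$.

The proof given here needs none of these inputs. Its tool is the gluing of two even permutation groups at a point. This operation was studied by Cunningham and Mixer \cite{CM}, who found conditions for it to yield a string C-group and used it to build self-dual representations; see \cite{LM} for a counterpart for symmetric groups. Our contribution is a small supply of pieces whose gluings give the whole theorem. The main ones are a piece of rank $3$ in every degree $d\geq 8$, and four classical polytopes with $5$, $6$, $11$ and $12$ vertices. We prove the gluing statement that we use, and also the case of the rank reduction theorem of Brooksbank and Leemans \cite{BL} that we use. We quote only a standard test for the intersection property, Jordan's theorem on $3$-cycles, and the basic data of the classical polytopes.

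Section~\ref{sec2} sets up the tools and Section~\ref{sec3} constructs the pieces. Ranks at least five are treated in Section~\ref{sec4}, and ranks three and four in Section~\ref{sec5}. Section~\ref{sec6} states the resulting theorem.

\section{Background and Basic Notions}\label{sec2}

Permutations act on the right, and a permutation of a set is understood to fix all points outside that set. Its \emph{support} is the set of points it moves.

An \emph{sggi} of rank $r$ is a group $\Gamma$ with a generating sequence of distinct involutions $\rho_0,\ldots,\rho_{r-1}$ such that $\rho_i$ and $\rho_j$ commute whenever $|i-j|\geq 2$. Its \emph{type} is $\{p_1,\ldots,p_{r-1}\}$, where $p_i$ is the order of $\rho_{i-1}\rho_i$. It is a \emph{string C-group} if
\[
\langle \rho_i\mid i\in I\rangle\cap\langle \rho_i\mid i\in J\rangle=\langle \rho_i\mid i\in I\cap J\rangle
\]
for all sets of indices $I$ and $J$. These are exactly the automorphism groups of abstract regular polytopes \cite[Section 2E]{arp}. We write $\Gamma_{[i,j]}=\langle\rho_i,\ldots,\rho_j\rangle$, $\Gamma_{\leq j}=\Gamma_{[0,j]}$ and $\Gamma_{\geq i}=\Gamma_{[i,r-1]}$. In pictures, a labeled edge joins two points exchanged by the corresponding generator.

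We test the intersection property in the following form, as in \cite{CM}.

\begin{proposition}\label{test}
An sggi $\Gamma$ of rank $r$ is a string C-group if $\Gamma_{\leq j}\cap\Gamma_{\geq i}=\Gamma_{[i,j]}$ whenever $1\leq i\leq j\leq r-2$.
\end{proposition}

\begin{proof}
Every sggi of rank at most two is a string C-group. By \cite[Proposition 2E16(a)]{arp}, the group $\Gamma_{[i-1,j+1]}$ is a string C-group if $\Gamma_{[i-1,j]}$ and $\Gamma_{[i,j+1]}$ are string C-groups that meet in $\Gamma_{[i,j]}$. The hypothesis gives this intersection, so we may induct on the length of the interval.
\end{proof}

The next result is due to Brooksbank and Leemans \cite{BL}.

\begin{proposition}\label{reduce}
Let the simple group $\Gamma$ be a string C-group of rank $r\geq 4$ and type $\{p_1,\ldots,p_{r-1}\}$, with $p_3,\ldots,p_{r-1}$ odd. Then $\Gamma$ is a string C-group of each rank from $3$ to $r$.
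\end{proposition}

\begin{proof}
Put $\rho_2'=\rho_0\rho_2$, and $\rho_k'=\rho_k$ for $k=1$ and for $3\leq k\leq r-1$. Since $(\rho_2'\rho_3')^{p_3}=\rho_0$, the sequence $\rho'_1,\ldots,\rho'_{r-1}$ makes $\Gamma$ an sggi of rank $r-1$, whose type has the form $\{*,*,p_4,\ldots,p_{r-1}\}$. By induction it suffices to show that this sggi passes the test of Proposition~\ref{test}.

Let $2\leq i\leq j\leq r-2$. The intersection property of the original generators places $\langle\rho'_1,\ldots,\rho'_j\rangle\cap\langle\rho'_i,\ldots,\rho'_{r-1}\rangle$ inside $\Gamma_{[i,j]}$ if $i\geq 3$, and inside $\langle\rho_0,\rho_2,\ldots,\rho_j\rangle$ if $i=2$. This subgroup equals $\langle\rho'_i,\ldots,\rho'_j\rangle$ unless $i=j=2$.

In that case we must show that the dihedral group $D=\langle\rho_1,\rho_0\rho_2\rangle$ does not contain the four-group $\langle\rho_0,\rho_2\rangle$. If it did, one of $\rho_0$, $\rho_2$, $\rho_0\rho_2$ would be central in $D$, and in the last case $D$ would be abelian. So $\rho_1$ would commute with $\rho_0$ or $\rho_2$. Then $\Gamma$ would be a nontrivial direct product, contrary to its simplicity.
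\end{proof}

The following well-known observation will produce our alternating groups.

\begin{lemma}\label{alt}
Let $A$ and $B$ be permutation groups on finite sets $X$ and $Y$, where $X\cap Y=\{o\}$. If neither group fixes $o$, then $\langle A,B\rangle\geq\Alt(oA\cup oB)$.
\end{lemma}

\begin{proof}
If $a\in A$ and $b\in B$ both move $o$, their commutator is a $3$-cycle on $\{o,oa,ob\}$. So $\langle A,B\rangle$ contains $(o,x,y)$ for all $x\in oA\setminus\{o\}$ and $y\in oB\setminus\{o\}$. Two $3$-cycles with exactly two common points generate the alternating group on four points. Hence we obtain every $3$-cycle of $oA\cup oB$ through $o$, and these generate $\Alt(oA\cup oB)$.
\end{proof}

\begin{definition}\label{cap}
A \emph{cap} of rank $s$ and degree $d$ is a string C-group $H=\langle\sigma_0,\ldots,\sigma_{s-1}\rangle$ of even permutations, transitive on a set of $d$ points, together with a point $o$, its \emph{root}, such that
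\begin{enumerate}
\item[(a)] $\sigma_0$ is the only generator that moves $o$;
\item[(b)] for $0\leq j\leq s-2$, every element of $H$ with support in the orbit $oH_{\leq j}$ belongs to $H_{\leq j}$.
\end{enumerate}
\end{definition}

The next proposition is a version of the gluing results of Cunningham and Mixer. In particular, equation~\eqref{across} below is proved in \cite[Section 3]{CM}.

\begin{proposition}\label{glue}
Let $K=\langle\tau_0,\ldots,\tau_{t-1}\rangle$ and $H=\langle\sigma_0,\ldots,\sigma_{s-1}\rangle$ be caps on sets $X$ and $Y$ that meet only in their common root $o$. Then the sequence
\[
\tau_{t-1},\ldots,\tau_0,\sigma_0,\ldots,\sigma_{s-1}
\]
makes $\Alt(X\cup Y)$ a string C-group of rank $s+t$ and degree $|X|+|Y|-1$.
\end{proposition}

\begin{proof}
The supports of $\tau_i$ and $\sigma_j$ are disjoint unless $i=j=0$, so the sequence defines an sggi. Its terms are even, so it generates $\Alt(X\cup Y)$ by Lemma~\ref{alt}. We claim that, for $0\leq i<t$ and $0\leq j<s$,
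\begin{align}
\langle K,H_{\leq j}\rangle\cap H&=H_{\leq j},\label{side}\\
\langle K,H_{\leq j}\rangle\cap\langle K_{\leq i},H\rangle&=\langle K_{\leq i},H_{\leq j}\rangle.\label{across}
\end{align}

Let $g\in\langle K,H_{\leq j}\rangle$. The set $Y\setminus oH_{\leq j}$ is invariant under $H_{\leq j}$ and fixed pointwise by $K$. So $g$ agrees on this set with some $h\in H_{\leq j}$. If $g\in H$, then $gh^{-1}\in H_{\leq j}$ by (b), which proves~\eqref{side}. If $g\in\langle K_{\leq i},H\rangle$, then in the same way $g$ agrees on $X\setminus oK_{\leq i}$ with some $k\in K_{\leq i}$. Now $gh^{-1}k^{-1}$ is even and has support in $oK_{\leq i}\cup oH_{\leq j}$, so Lemma~\ref{alt} gives~\eqref{across}.

Proposition~\ref{test} asks us to intersect the groups generated by an initial and a final segment of the sequence. If the overlap of the segments contains both $\tau_0$ and $\sigma_0$, we use~\eqref{across}. If the overlap is $\sigma_i,\ldots,\sigma_j$, then by~\eqref{side} the intersection is $H_{\leq j}\cap H_{\geq i}=H_{[i,j]}$. The remaining case follows by exchanging $K$ and $H$.
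\end{proof}

\section{Building Blocks}\label{sec3}

We use three kinds of caps. The first kind comes from the regular polytopes in the table below, where $k\geq 1$. The hemi-icosahedron is the antipodal quotient of the icosahedron; its group is $A_5$, with dihedral vertex stabilizer of order $10$. The $11$-cell of Gr\"unbaum \cite{Grunbaum} and Coxeter \cite{Coxeter} has hemi-icosahedral facets; its group is $\PSL(2,11)$, with vertex stabilizer $A_5$. The number $\mu$ is used in the proof of Lemma~\ref{classical}.

\begin{center}
\begin{tabular}{lcccc}
polytope & type & vertices & vertices of a facet & $\mu$\\ \hline
$(4k+1)$-gon & $\{4k+1\}$ & $4k+1$ & $2$ & $4k$\\
hemi-icosahedron & $\{3,5\}$ & $6$ & $3$ & $4$\\
$11$-cell & $\{3,5,3\}$ & $11$ & $6$ & $8$\\
icosahedron & $\{3,5\}$ & $12$ & $3$ & $8$
\end{tabular}
\end{center}

\begin{lemma}\label{classical}
The group of each of these polytopes, acting on the vertices and rooted at the base vertex, is a cap.
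\end{lemma}

\begin{proof}
We show that every nontrivial element moves at least $\mu$ vertices, and that every generator moves exactly $\mu$. This is clear for the polygons. A plane through the center of the icosahedron contains at most four vertices, and a mirror contains exactly four. In $A_5$ and in $\PSL(2,11)$, subgroups of the same prime order are conjugate, so we can count fixed points by counting elements in the vertex stabilizer. For the hemi-icosahedron, elements of order $2,3,5$ fix $2,0,1$ vertices. For the $11$-cell, elements of order $2,3,5,11$ fix
\[
11\cdot\tfrac{15}{55}=3,\qquad 11\cdot\tfrac{20}{110}=2,\qquad 11\cdot\tfrac{24}{264}=1,\qquad 0
\]
vertices. Every nontrivial element has a power of prime order, so the assertion follows.

Thus the action is faithful, and the generators are even because $4$ divides $\mu$. Transitivity and (a) hold for every regular polytope. Each orbit in (b) lies in the base facet, which has fewer than $\mu$ vertices, so only the identity has its support there.
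\end{proof}

The second kind has unbounded rank. Its graph is part of the graph of highest rank for even $n$ found in \cite{FLM2}.

\begin{lemma}\label{ladder}
For each $s\geq 3$, the following graph defines a cap of rank $s$ and degree $2s+2$, with root $x_0$.
\[
\xymatrix@C=2.4pc@R=1.7pc{
x_0\ar@{-}[r]^{0} & x_1\ar@{.}[r] & x_{s-3}\ar@{-}[r]^{s-3} & x_{s-2}\ar@{-}[r]^{s-2} & x_{s-1}\ar@{-}[r]^{s-1}\ar@{-}[d]_{s-3} & x_s\ar@{-}[d]^{s-3}\\
y_0\ar@{-}[r]_{0} & y_1\ar@{.}[r] & y_{s-3}\ar@{-}[r]_{s-3} & y_{s-2}\ar@{-}[r]_{s-2} & y_{s-1}\ar@{-}[r]_{s-1} & y_s
}
\]
\end{lemma}

\begin{proof}
Put $t_i=(x_i,x_{i+1})(y_i,y_{i+1})$, $f_c=(x_c,y_c)$ and $e=f_{s-1}f_s$. The generators are $\sigma_{s-3}=t_{s-3}e$ and $\sigma_i=t_i$ for $i\neq s-3$. Since $e$ commutes with every $t_i$ except $t_{s-2}$, they define an sggi $H$. It is even and transitive, and it satisfies (a). It permutes the columns $\{x_c,y_c\}$, and $H_{[i,j]}$ induces the full symmetric group on columns $i,\ldots,j+1$. Let $N$ be the kernel of the action of $H$ on the columns. We claim that
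\begin{equation}\label{kernel}
N\cap H_{\geq i}\leq H_{[i,s-2]}\qquad (0\leq i\leq s-3).
\end{equation}

The element $z=(\sigma_{s-3}\sigma_{s-2})^3=f_{s-3}f_{s-2}f_{s-1}f_s$ is central in $H_{\geq s-3}$. Modulo $z$, the three generators of this group satisfy the Coxeter relations of $S_4$. Hence $N\cap H_{\geq s-3}=\langle z\rangle$, which settles $i=s-3$. For $i<s-3$, the group $H_{[i,s-2]}$ contains $e=(\sigma_{s-4}\sigma_{s-3})^3$, and so contains its conjugates $f_cf_s$ for $i\leq c<s$. These generate all even products of $f_i,\ldots,f_s$, which proves~\eqref{kernel}.

Now let $g\in H_{\leq j}\cap H_{\geq i}$ with $1\leq i\leq j\leq s-2$. Only the columns $i,\ldots,j+1$ can be moved by $g$. In proving $g\in H_{[i,j]}$ we may therefore assume $1\neq g\in N$. All generators except $\sigma_{s-3}$ preserve the two rows, so $i\leq s-3\leq j$. If $j=s-2$, we are done by~\eqref{kernel}. If $j=s-3$, then $g\in\langle t_0,\ldots,t_{s-3}\rangle\times\langle e\rangle$, so $g=e$. As $e\notin\langle z\rangle$, we have $i<s-3$, and $g=(\sigma_{s-4}\sigma_{s-3})^3\in H_{[i,j]}$. By Proposition~\ref{test}, $H$ is a string C-group.

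For $j\leq s-3$, the orbit $x_0H_{\leq j}$ lies in the top row, and an element of $H$ that fixes the bottom row pointwise is trivial. An element with support in $x_0H_{\leq s-2}$ fixes column $s$. It therefore lies in $NH_{\leq s-2}$, which equals $H_{\leq s-2}$ by~\eqref{kernel}. This proves (b).
\end{proof}

The third kind lets us adjust the degree freely.

\begin{lemma}\label{three}
There is a cap of rank $3$ and degree $d$ for $d=6$ and for every $d\geq 8$.
\end{lemma}

\begin{proof}
Lemmas~\ref{classical} and~\ref{ladder} give $d=6$ and $d=8$, so let $d\geq 9$. Put $m=d$ if $d\equiv 1,2\pmod 4$, and $m=d-4$ otherwise; then $m\geq 7$. Define
\[
a_0=(1,2)(5,6),\qquad b_0=(2,3)(4,5)(6,7)\cdots,\qquad c_0=(3,4)\cdot(7,8)(9,10)\cdots,
\]
keeping just the transpositions whose entries are at most $m$. If $m=d$, let
\[
a=a_0,\qquad b=b_0,\qquad c=c_0\,(5,6)^\epsilon.
\]
If $m=d-4$, take four new points $u,v,w,x$ and let
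\[
a=a_0\,(u,v)(w,x),\qquad b=b_0\,(v,w),\qquad c=c_0\,(5,u)(6,v)(w,x)^\epsilon.
\]
In both cases $\epsilon\in\{0,1\}$ is chosen to make $c$ even. The picture omits the optional edge, and its lower row is present only if $m=d-4$.
\[
\xymatrix@C=1.7pc@R=1.4pc{
1\ar@{-}[r]^a & 2\ar@{-}[r]^b & 3\ar@{-}[r]^c & 4\ar@{-}[r]^b & 5\ar@{-}[r]^a\ar@{-}[d]_c & 6\ar@{-}[r]^b\ar@{-}[d]^c & 7\ar@{-}[r]^c & 8\ar@{.}[r] & m\\
&&&& u\ar@{-}[r]_a & v\ar@{-}[r]_b & w\ar@{-}[r]_a & x
}
\]

The involution $a$ is even and commutes with $c$. Since $b_0$ has $\lfloor\frac{m-1}{2}\rfloor$ transpositions, the choice of $m$ makes $b$ even. So $\langle a,b,c\rangle$ is an even transitive sggi, and it satisfies (a) with root $1$.

The permutation $ab$ has the cycles $(1,3,2)$ and $(4,5,7,6)$, and its other cycles have length $1$, $2$ or $4$. Hence $ab$ has order $12$, and $(ab)^4$ generates $\Alt\{1,2,3\}$. The orbits in (b) are $\{1,2\}$ and $\{1,2,3\}$, so (b) holds.

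By Proposition~\ref{test}, it remains to check that $\langle a,b\rangle\cap\langle b,c\rangle=\langle b\rangle$. A larger intersection would contain $(ab)^4$ or $(ab)^6$. The first moves $1$, which $b$ and $c$ fix. The second fixes $2$ and $3$ and moves $4$. But $c$ fixes $2$, so the orbit $2\langle b,c\rangle$ is a single cycle of $cb$. On this orbit $\langle b,c\rangle$ acts by symmetries of a polygon in which $2$ and $3=2cb$ are adjacent. An element fixing both of them fixes the whole orbit pointwise, including $4=3c$.
\end{proof}

\section{High Ranks}\label{sec4}

In ranks at least five, a single gluing is enough.

\begin{theorem}\label{high}
If $r\geq 5$ and $n\geq\max\{12,2r+1\}$, then $A_n$ is a string C-group of rank $r$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{glue} to two caps with the following pairs (rank, degree).
\begin{center}
\begin{tabular}{lll}
case & first cap & second cap\\ \hline
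$r=5$ & $(2,5)$, the pentagon & $(3,\,n-4)$, Lemma~\ref{three}\\
$r\geq 6$, $n=2r+2$ & $(2,5)$, the pentagon & $(r-2,\,2r-2)$, Lemma~\ref{ladder}\\
$r\geq 6$, $n\neq 2r+2$ & $(3,\,n-2r+5)$, Lemma~\ref{three} & $(r-3,\,2r-4)$, Lemma~\ref{ladder}
\end{tabular}
\end{center}
The caps of rank $3$ exist because $n-4\geq 8$ in the first row, and $n-2r+5$ is $6$ or at least $8$ in the third. In each row the ranks add up to $r$ and the degrees add up to $n+1$.
\end{proof}

The second row gives the representation of highest rank for even $n$ from \cite{FLM2}. Gluing two pentagons, a pentagon and a hemi-icosahedron, or two hemi-icosahedra also gives the exceptional ranks $4$, $5$ and $6$ of $A_9$, $A_{10}$ and $A_{11}$ found in \cite{FLM1}.

\section{Low Ranks}\label{sec5}

The types of the polytopes in Lemma~\ref{classical} have only odd entries, so rank reduction applies when we glue them to a polygon.

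\begin{theorem}\label{low}
If $n\geq 13$, then $A_n$ is a string C-group of rank $3$ and of rank $4$.
\end{theorem}

\begin{proof}
The pentagon, the hemi-icosahedron, the $11$-cell and the icosahedron give caps of degrees $5$, $6$, $11$ and $12$, one in each class modulo $4$. Let $H$ be the one whose degree $d$ is congruent to $n$, so that $n=d+4k$ with $k\geq 1$. Let $K$ be the cap of the $(4k+1)$-gon. By Proposition~\ref{glue}, $A_n$ is a string C-group of some rank $r\geq 4$ for which $\{p_3,\ldots,p_{r-1}\}$ is the type of $H$. Now apply Proposition~\ref{reduce}.
\end{proof}

Only $n=12$ is left. Its representations are known by computer \cite{FLM1}, and we verify one by hand. We claim no novelty for the example, which we believe to be, up to duality, the degree $12$ analogue of the rank $4$ family used in \cite{FL} for $n\equiv 0\pmod 4$.

\begin{proposition}\label{twelve}
The group $A_{12}$ is a string C-group of rank $3$ and of rank $4$.
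\end{proposition}

\begin{proof}
The even permutations
\begin{align*}
\rho_0&=(1,7)(2,8)(3,9)(4,5), & \rho_1&=(1,4)(2,5)(3,6)(9,10),\\
\rho_2&=(2,3)(4,5)(8,9)(10,11), & \rho_3&=(1,2)(4,5)(7,8)(11,12)
\end{align*}
define an sggi $\Gamma$ with $p_3=3$. The element $\gamma=\rho_2\rho_1=(1,4,2,6,3,5)(8,10,11,9)$ has order $12$, so $|\Gamma_{[1,2]}|=24$.

The subgroup $\Gamma_{\leq 2}$ fixes $12$ and is transitive on the other points, so $\Gamma$ is $2$-transitive. The supports of $\gamma^6=(8,11)(9,10)$ and of its conjugate $(1,12)(3,10)$ by $\rho_0\rho_3$ share exactly one point. By Lemma~\ref{alt}, $\Gamma$ contains a $3$-cycle. A primitive group with a $3$-cycle contains the alternating group \cite[Theorem 3.3A]{DM}, so $\Gamma=A_{12}$.

We check the three intersections of Proposition~\ref{test}. The group
\[
M=\langle\,(1,2,3)(4,6,5),\ (8,11)(9,10),\ (7,12)(9,10)\,\rangle
\]
has order $12$, contains $\gamma^2$, and is normalized by $\rho_1$, $\rho_2$ and $\rho_3$. Modulo $M$, the element $\rho_1$ commutes with $\Gamma_{\geq 2}\cong S_3$, so $|\Gamma_{\geq 1}|\leq 12\cdot 12$. The orbit of $12$ under $\Gamma_{\geq 1}$ is $\{7,\ldots,12\}$. The stabilizer of $12$ in $\Gamma_{\geq 1}$ thus has order at most $24$, and equals $\Gamma_{[1,2]}$. Hence $\Gamma_{\leq 2}\cap\Gamma_{\geq 1}=\Gamma_{[1,2]}$.

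Likewise, the stabilizer of $12$ in $\Gamma_{\geq 2}$ is $\langle\rho_2\rangle$, so $\Gamma_{\leq 2}\cap\Gamma_{\geq 2}=\langle\rho_2\rangle$.

Finally, $\Gamma_{\leq 1}\cap\Gamma_{\geq 1}$ lies between $\langle\rho_1\rangle$ and $\Gamma_{[1,2]}$. If it were larger than $\langle\rho_1\rangle$, it would contain $\gamma^4$ or $\gamma^6$. Neither preserves the orbit $\{1,2,4,5,7,8\}$ of $\Gamma_{\leq 1}$. So $\Gamma$ is a string C-group of rank $4$, and Proposition~\ref{reduce} gives rank $3$.
\end{proof}

\section{Main Theorem}\label{sec6}

\begin{theorem}\label{main}
Let $r\geq 3$, $n\geq 12$ and $n\geq 2r+1$. Then $A_n$ is a string C-group of rank $r$.
\end{theorem}

\begin{proof}
Theorem~\ref{high} covers $r\geq 5$. Theorem~\ref{low} and Proposition~\ref{twelve} cover $r=3$ and $r=4$.
\end{proof}

\begin{corollary}
For $n\geq 12$, the ranks of the regular polytopes with automorphism group $A_n$ are exactly $3,4,\ldots,\lfloor\frac{n-1}{2}\rfloor$.
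\end{corollary}

\begin{proof}
These ranks occur by Theorem~\ref{main}. Smaller ranks give cyclic or dihedral groups, and by \cite[Theorem 1.1]{CFLM} no rank above $\lfloor\frac{n-1}{2}\rfloor$ occurs when $n\geq 12$.
\end{proof}

\end{document}
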